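\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Ergodicity Breaking without Memory-Induced Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study single trajectories of the Continuous Time Random Walk (CTRW) driven by non-Poisson renewal (NPR) events of index $\alpha<1$, when the jumps have the memory of fractional Brownian motion (FBM) with Hurst coefficient $H$. It has been proposed that the time-averaged second moment of this process localizes for $2H(1-\alpha)>1$. We prove that no stationary memory has this effect, and we find the two thresholds that do govern the time average. The first concerns the lag time. In a record of length $L$ the time average equals, almost surely and to leading order, the observed event rate times an explicit function of the lag, at all lags up to $\Delta_*(L)$ simultaneously, if and only if $\int^\infty(\Delta_*/L)^\alpha\,dL/L$ converges. This criterion does not involve $H$. The second concerns the memory. At any lag much shorter than $L$, the fluctuations around this law are Gaussian for $H\le3/4$ and of Rosenblatt type for $H>3/4$, whatever the value of $\alpha$.
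\end{abstract}

\maketitle

\section{Introduction}

An experiment that tracks one molecule measures averages in time, while theory most easily predicts averages over an ensemble. The two differ when the motion is interrupted by rests of infinite mean duration \cite{lubelski,he}. In living cells such rests coexist with long-lasting correlations between displacements \cite{weigel,tabei}. To interpret these experiments we need to know which law the time average of one trajectory obeys, over which range of lag times, and with what error. This article answers the three questions for the simplest model containing both ingredients.

\subsection{Continuous Time Random Walk}

In the CTRW \cite{montroll}, events occur at times $0=t_1<t_2<\dots$. The waiting times $\tau_j=t_{j+1}-t_j$ are independent and identically distributed, with survival probability
\begin{equation}\label{psi}
\Psi(t)=\Pr(\tau>t)\sim (T/t)^{\alpha}\quad(t\to\infty),\qquad 0<\alpha<1 .
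\end{equation}
The operational time $N(t)$ is the number of events in $[0,t]$, the preparation event included. At time $t_j$ the runner makes a jump $\xi_j$, and the jumps are independent of the waiting times. The position is $x(t)=X_{N(t)}$, where $X_n=\xi_1+\dots+\xi_n$. The time-averaged second moment of a record of length $L$ is
\begin{equation}\label{def}
\overline{\delta^2}(\Delta)=\frac{Q(\Delta,L)}{L-\Delta},\qquad
Q(\Delta,L)=\int_0^{L-\Delta}[x(t+\Delta)-x(t)]^2dt .
\end{equation}
Angular brackets denote ensemble averages.

For independent jumps the mean of $\overline{\delta^2}$ is proportional to $\Delta/L^{1-\alpha}$ \cite{lubelski,he}. Its scatter follows the Mittag-Leffler law, which was obtained in Ref.~\cite{he} from the approximation $Q\propto N(L)\Delta$. Thiel and Sokolov \cite{thiel2} justified this approximation in the mean square sense and found a relative error of order $N^{-1/2}$ at fixed lag. They noted that their argument gives no information on the fluctuations when the jumps are correlated. Recently Shafir and Burov \cite{shafir} gave the name \emph{conditional ergodicity} to self-averaging at a given operational time, and supported it in several models by scaling arguments and simulations.

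\subsection{Extension to correlated jumps}

We let the jumps form a stationary centered Gaussian sequence with covariance $r(n)=\av{\xi_1\xi_{1+n}}$. For some $0<H<1$ and $c>0$ we require
\begin{equation}\label{memory}
V(n)\equiv\av{X_n^2}\sim c\,n^{2H},\qquad r(n)=O(n^{2H-2}),
\end{equation}
and for $H>1/2$ also $r(n)\sim\kappa n^{2H-2}$, with $\kappa=cH(2H-1)$. This includes the increments of FBM. It also includes the correlation function $[T_B/(n+T_B)]^{\nu}$ of Ref.~\cite{source}, with $\nu=2-2H$.

For this process the mean of $\overline{\delta^2}$ is proportional to $\Delta^{\beta}/L^{1-\alpha}$ \cite{meroz,thiel1}, where
\begin{equation}
\beta=1-\alpha+2\alpha H .
\end{equation}
Its relative variance has the same limit as in the ordinary CTRW \cite{thiel1}. The scaling limit, the power spectrum and the effect of a drift are studied in Refs.~\cite{meerschaert,fox,liang}.

Geneston, Tuladhar, Beig, Bologna and Grigolini \cite{source} argued that ensemble formulas miss a property of single trajectories. With $\gamma=2H(1-\alpha)$, they proposed that $\overline{\delta^2}$ decays as $L^{-\gamma}$ for $\gamma<1$ and as $1/L$ for $\gamma>1$. In the second case $Q$ would stop growing, an effect they called memory-induced localization. The variance found in Ref.~\cite{thiel1} speaks against this picture, but two moments cannot tell us what almost every trajectory does.

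\subsection{Main result of this paper}

We prove three results. The first is elementary, and it disposes of memory-induced localization.

\medskip\noindent\textbf{Result 1.} \emph{Let the jumps be any stationary sequence with finite second moment, Gaussian or not, and fix $\Delta>0$. Almost surely, unless all the jumps vanish, $Q(\Delta,L)/N(L)$ has a finite positive limit as $L\to\infty$, and $\ln\overline{\delta^2}(\Delta)/\ln L\to\alpha-1$.}
\medskip

From now on we assume Eq.~(\ref{memory}). Set $K=T^\alpha\Gamma(1-\alpha)$ and $y_+=\max(y,0)$. Two functions of the lag play a role, and their large-lag behavior is derived in Section~\ref{ensemble}:
\begin{align}
m(\Delta)&=r(0)\Delta+2\sum_{l\ge1}r(l)\av{(\Delta-t_{l+1})_+}
 \sim\frac{c\,\Gamma(1+2H)}{K^{2H-1}\Gamma(1+\beta)}\,\Delta^{\beta},\label{m}\\
g(\Delta)&=\Delta+2\sum_{l\ge1}\av{(\Delta-t_{l+1})_+}
 \sim\frac{2\Delta^{1+\alpha}}{K\,\Gamma(2+\alpha)}.\label{g}
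\end{align}
Conditional ergodicity means that the ratio
\begin{equation}
\rho(\Delta,L)=\frac{Q(\Delta,L)}{N(L)\,m(\Delta)}
\end{equation}
is close to $1$. The second result says exactly when this is so.

\medskip\noindent\textbf{Result 2.} \emph{For each $0<\epsilon<1$ there is a constant $C$ such that, for all $1\le\Delta<L$,}
\begin{align}
\Pr\Big(\sup_{1\le h\le\Delta}\ \sup_{L'\ge L}|\rho(h,L')-1|>\epsilon\Big)&\le C(\Delta/L)^\alpha,\label{upper}\\
\Pr\big(\rho(\Delta,L)\le\epsilon\big)&\ge C^{-1}(\Delta/L)^\alpha .\label{lower}
\end{align}
\emph{Moreover, let $\Delta_*(L)\ge1$ be non-decreasing, and smaller than $L$ for large $L$. Define}
\begin{equation}\label{test}
\mathcal I=\int_1^\infty\left(\frac{\Delta_*(L)}{L}\right)^{\alpha}\frac{dL}{L}.
\end{equation}
\emph{Then, almost surely,}
\begin{align}
\lim_{L\to\infty}\ \sup_{1\le\Delta\le\Delta_*(L)}|\rho(\Delta,L)-1|&=0\qquad\text{if }\mathcal I<\infty,\label{conv}\\
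\liminf_{L\to\infty}\ \rho(\Delta_*(L),L)&=0\qquad\text{if }\mathcal I=\infty.\label{div}
\end{align}

For instance, the law $Q\sim N(L)m(\Delta)$ holds at all lags up to $L/(\ln L)^p$ if and only if $p>1/\alpha$. Beyond this threshold the time average collapses again and again, for every $H$.

The third result identifies the transition that memory does produce. We write $\Rightarrow$ for convergence in distribution, $\mathcal N$ for a standard Gaussian variable, and $Y$ for the Mittag-Leffler variable with moments $\av{Y^q}=\Gamma(1+q)/\Gamma(1+\alpha q)$. For $H>3/4$, the Rosenblatt variable $\mathcal R$ is the non-Gaussian limit in the theorem of Refs.~\cite{taqqu,dobrushin},
\begin{equation}\label{taqqu}
\frac{1}{\kappa\, n^{2H-1}}\sum_{i=1}^n[\xi_i^2-r(0)]\Rightarrow\mathcal R .
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{Let $L\to\infty$, with any lag $\Delta=\Delta(L)\ge1$ such that $\Delta/L\to0$. Write $N=N(L)$, $m=m(\Delta)$ and $g=g(\Delta)$. Then}
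\begin{align}
\frac{Q-Nm}{\sigma(\Delta)\sqrt N}&\Rightarrow\mathcal N &&(H<3/4),\label{f1}\\
\frac{Q-Nm}{2\kappa g\sqrt{\alpha N\ln(L/\Delta)}}&\Rightarrow\mathcal N &&(H=3/4),\label{f2}\\
\frac{Q-Nm}{\kappa g\,N^{2H-1}}&\Rightarrow\mathcal R &&(H>3/4).\label{f3}
\end{align}
\emph{The variance $\sigma^2(\Delta)$ is given by Eq.~(\ref{sigma}) and is of exact order $\Delta^{2\beta+\alpha}$. Each limit holds jointly with $KN/L^\alpha\Rightarrow Y$, and is independent of $Y$. For $H>3/4$ we have, more precisely,}
\begin{equation}\label{reduction}
Q-Nm=g\sum_{i=1}^N[\xi_i^2-r(0)]+o_P\big(gN^{2H-1}\big),
\end{equation}
\emph{where $o_P(y)$ is a term whose ratio to $y$ vanishes in probability.}
\medskip

The relative error $\rho-1$ is therefore of order $(\Delta/L)^{\alpha/2}$ for $H<3/4$, and of order $(\Delta/L)^{\alpha(2-2H)}$ for $H>3/4$. Without NPR events the change at $H=3/4$ is known \cite{taqqu,dobrushin,deng}, and Didier and Zhang \cite{didier} established it for the time-averaged second moment of Gaussian processes with growing lags. To our knowledge Result 2 is new even for independent jumps, and Result 3 is new for correlated jumps.

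In Section~\ref{renewal} we cut the sequence of events into independent bursts. Section~\ref{joint} proves Results 1 and 2 and reexamines the evidence for localization. Section~\ref{fluct} proves Result 3, and Section~\ref{conclusion} contains our concluding remarks.

\section{Renewal}\label{renewal}

We write $a\lesssim b$ when $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$. The constants may depend on the model, on $\epsilon$ and on the order $q$ of a moment. They never depend on the lags, on $L$, or on the number or labels of bursts. We set $\|y\|_q=\av{|y|^q}^{1/q}$.

We use the following classical consequences of Eq.~(\ref{psi}) \cite{feller,bingham}. The ratio $t_n/n^{1/\alpha}$ converges in distribution, and $KN(t)/t^\alpha\Rightarrow Y$. All the moments of the latter ratio converge, since $N(t)$ is at most the index of the first waiting time exceeding $t$, which is geometric with mean $1/\Psi(t)$. By the Dynkin-Lamperti theorem, $[L-t_{N(L)}]/L$ and $[t_{N(L)+1}-L]/L$ converge in distribution to strictly positive variables, and
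\begin{equation}\label{arcsine}
\lim_{L\to\infty}\Pr\big(t_{N(L)}\le uL\big)=\frac{\sin\pi\alpha}{\pi}\int_0^u s^{\alpha-1}(1-s)^{-\alpha}ds .
\end{equation}
Furthermore $\ln N(L)/\ln L\to\alpha$ almost surely. Indeed, for any $\delta>0$ the Marcinkiewicz-Zygmund strong law \cite{gut} gives $t_n\le n^{1/\alpha+\delta}$ for large $n$, while $\Pr(\max_{j<n}\tau_j\le n^{1/\alpha-\delta})$ is summable. We also use the Marcinkiewicz-Zygmund inequality \cite{gut}: for $q\ge2$, a sum of $M$ independent copies of a centered variable $y$ has $q$-norm $\lesssim\sqrt M\|y\|_q$.

Fix $\Delta$. We call a waiting time longer than $\Delta$ a \emph{rest}, and a maximal run of events not interrupted by a rest a \emph{burst}. This is a familiar way of analyzing event sequences \cite{karsai}. What matters here is that the threshold is the lag itself.

Burst $b$ consists of a set $I_b$ of $G_b$ consecutive events. It lasts a time $D_b$ and is followed by the rest $R_b$. The sizes $G_b$ are independent and geometric, with mean
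\begin{equation}
k=1/\Psi(\Delta).
\end{equation}
Given the sizes, the gaps inside the bursts are independent copies of $\tau$ conditioned on $\tau\le\Delta$. The rests are independent copies of $\tau$ conditioned on $\tau>\Delta$, and they are \emph{independent of the sizes, of the internal gaps and of the jumps}. We set $n_M=G_1+\dots+G_M$.

For $\Delta\ge1$ we have $k\asymp\Delta^\alpha$, and for all $y>0$
\begin{equation}\label{trunc}
\av{\min(\tau,y)}=\int_0^y\Psi(t)dt\lesssim y^{1-\alpha}.
\end{equation}
Hence, for a small fixed $\lambda>0$,
\[
\av{e^{\lambda\tau/\Delta}\one_{\tau\le\Delta}}\le1-\frac1k+(e^\lambda-1)\frac{\av{\min(\tau,\Delta)}}{\Delta}\le1-\frac1{2k}.
\]
Summing the geometric series gives $\av{e^{\lambda D_b/\Delta}}\le2$. Therefore, for every $q$,
\begin{equation}\label{U}
U_b\equiv1+\frac{G_b}{k}+\frac{D_b}{\Delta}\qquad\text{satisfies}\qquad\|U_b\|_q\lesssim1 .
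\end{equation}
For integers $1\le n\le k$, the geometric law and Eq.~(\ref{trunc}) also give
\begin{equation}\label{short}
\Pr(G_b=n)\ge\frac1{ek},\qquad\av{D_b\,|\,G_b=n}\lesssim(n-1)\frac\Delta k .
\end{equation}

Finally, let $d_{ab}$ be the number of events strictly between bursts $a$ and $b$, with $d_{aa}=0$. For $a\neq b$ it is the sum of $l=|a-b|-1$ sizes, each of which is at least $k/2$ with probability at least $1/2$. Hoeffding's inequality gives $\Pr(d_{ab}<lk/8)\le e^{-l/8}$. Thus, for every $q$,
\begin{equation}\label{distance}
\big\|(1+d_{ab}/k)^{4H-4}\big\|_q\lesssim(1+|a-b|)^{4H-4}.
\end{equation}

\section{Joint action of NPR events and FBM fluctuations}\label{joint}

\subsection{Time averages as sums over bursts}

For a lag $0<h\le\Delta$, the contribution of burst $b$ to the displacement in the window $(t,t+h]$ is
\[
Z_b(t)=\sum_{i\in I_b}\xi_i\one_{t<t_i\le t+h}.
\]
Its integrated square is a quadratic form in the jumps, of the kind used in Ref.~\cite{thiel2}:
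\begin{equation}\label{W}
W_b(h)=\int_{-\infty}^{\infty}Z_b(t)^2dt=\sum_{i,j\in I_b}(h-|t_i-t_j|)_+\,\xi_i\xi_j .
\end{equation}
It does not depend on the rests. Let $M=M(L)$ be the number of bursts begun by time $L$. No window meets two bursts, and every window that meets one of the bursts $2,\dots,M-1$ lies inside $[0,L]$. Hence
\begin{equation}\label{sandwich}
\sum_{b=2}^{M-1}W_b(h)\le Q(h,L)\le\sum_{b=1}^{M}W_b(h),\qquad n_{M-1}<N(L)\le n_M .
\end{equation}

Result 1 follows at once. The bursts are independent copies of each other, the jumps are stationary, and the two are independent. So the sequence $W_b=W_b(\Delta)$ is stationary, and $\av{W_1}\le\Delta\av{G_1^2}\av{\xi_1^2}<\infty$. By Birkhoff's theorem, $M^{-1}\sum_{b\le M}W_b$ converges almost surely to $W_*$, the conditional mean of $W_1$ given the invariant events. Since $\av{W_b\one_{W_*=0}}=0$, all the $W_b$ vanish almost surely when $W_*=0$. But $W_b>0$ if burst $b$ contains a nonzero jump, as we see from the windows that end just after the first such jump. Using $n_M/M\to k$ in Eq.~(\ref{sandwich}), we get $Q/N(L)\to W_*/k$, which is positive unless all the jumps vanish. The exponent $\alpha-1$ then follows from $\ln N(L)/\ln L\to\alpha$.

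\subsection{Ensemble average}\label{ensemble}

We return to Eq.~(\ref{memory}) and take $\Delta\ge1$. Two events closer than $h\le\Delta$ always belong to the same burst. The condition $G_1\ge i$ depends only on $\tau_1,\dots,\tau_{i-1}$, and so it is independent of the differences $t_{i+l}-t_i$. Summing over $i$ in Eq.~(\ref{W}) gives
\begin{equation}\label{wald}
\av{W_b(h)}=k\,m(h),\qquad\Big\langle\sum_{i,j\in I_b}(\Delta-|t_i-t_j|)_+\Big\rangle=k\,g(\Delta).
\end{equation}

We can also write
\begin{equation}\label{conv2}
m(h)=\int_0^h\Psi(s)\av{V(N(h-s))}ds,\qquad g(h)=\int_0^h[2\av{N(t)}-1]\,dt .
\end{equation}
The second identity is immediate. For the first, set $z=\av{e^{-u\tau}}$. Both sides are continuous and have the Laplace transform
\[
\frac{(1-z)^2}{u^2}\sum_{n\ge1}V(n)z^{n-1}=\frac1{u^2}\Big[r(0)+2\sum_{l\ge1}r(l)z^l\Big].
\]
Inserting the moments of $N(t)$ into Eq.~(\ref{conv2}) and evaluating a Beta integral yields the asymptotic forms in Eqs.~(\ref{m}) and (\ref{g}). Note that $V(n)>0$ for all $n\ge1$, since otherwise $V$ would be periodic. Thus $m(h)\asymp h^\beta$ for $h\ge1$ and $m(h)\lesssim h$ for $h\le1$. It follows that
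\begin{equation}\label{scales}
w\equiv\Delta k^{2H}\asymp k\,m(\Delta),\qquad g(\Delta)\asymp\Delta k,\qquad
m(h)\lesssim\left(\frac h\Delta\right)^{\min(\beta,1)}m(\Delta)\quad(h\le\Delta).
\end{equation}
The quantity $w$ is the typical contribution of one burst.

We now bound the fluctuations, uniformly in $h\le\Delta$. Let $\av{\cdot}_\tau$ denote the average over the jumps at given waiting times, and $\Var_\tau$ the corresponding variance. At given waiting times $Z_b(t)$ is Gaussian, with variance $\lesssim G_b^{2H}$. It vanishes outside a set of times of measure at most $D_b+\Delta\le\Delta U_b$. Therefore
\begin{equation}\label{condmean}
\av{W_b(h)}_\tau\lesssim w\,U_b^3 .
\end{equation}
The Cauchy-Schwarz inequality and the decay of $r$ give
\[
|\av{Z_a(t)Z_b(s)}_\tau|\lesssim\min\big\{(G_aG_b)^H,\ G_aG_b(1+d_{ab})^{2H-2}\big\}
\lesssim k^{2H}U_aU_b\,(1+d_{ab}/k)^{2H-2}.
\]
The covariance of $W_a$ and $W_b$ at given waiting times is then
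\begin{equation}\label{Cab}
C_{ab}=2\iint\av{Z_a(t)Z_b(s)}_\tau^2dt\,ds\lesssim w^2U_a^3U_b^3(1+d_{ab}/k)^{4H-4}.
\end{equation}
By Eqs.~(\ref{U}) and (\ref{distance}) and H\"older's inequality,
\begin{equation}\label{Cnorm}
\|C_{ab}\|_q\lesssim w^2(1+|a-b|)^{4H-4}.
\end{equation}
The sum of the right hand side over $a,b\le M$ is of order $w^2v_M^2$, where, for $M\ge2$,
\begin{equation}
v_M=\begin{cases}\sqrt M&H<3/4,\\ \sqrt{M\ln M}&H=3/4,\\ M^{2H-1}&H>3/4.\end{cases}
\end{equation}

A centered quadratic form $F$ in Gaussian variables satisfies $\|F\|_q\le(q-1)\|F\|_2$ for $q\ge2$ \cite{janson}. We apply this, at given waiting times, to $\sum_b(W_b-\av{W_b}_\tau)$, and then use Eq.~(\ref{Cnorm}) and Minkowski's inequality. The variables $\av{W_b}_\tau$ are independent and identically distributed, and we bound their centered sum by Eq.~(\ref{condmean}) and the Marcinkiewicz-Zygmund inequality. For any set $\mathcal B$ of at most $M$ consecutive bursts and any $q\ge2$, we obtain
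\begin{equation}\label{moment}
\Big\|\sum_{b\in\mathcal B}[W_b(h)-k\,m(h)]\Big\|_q\lesssim w\,v_M,\qquad\|n_M-kM\|_q\lesssim k\sqrt M .
\end{equation}

\subsection{Time averages}

We first pass from one lag to the whole octave $\Delta/2\le h\le\Delta$, with $\Delta\ge2$. For $M\ge3$, let $\mathcal B$ be either $\{1,\dots,M\}$ or $\{2,\dots,M-1\}$, and set
\[
f(h)=\frac1{kM}\sum_{b\in\mathcal B}W_b(h),\qquad J=\frac1\Delta\int_0^\Delta|f(h)-m(h)|\,dh .
\]
Equations (\ref{scales}) and (\ref{moment}) give $\|J\|_q\lesssim m(\Delta)v_M/M$.

A displacement over a lag $h$ is the sum of displacements over the lags $h-s$ and $s$. The triangle inequality in $L^2$ therefore gives $|\sqrt{f(h)}-\sqrt{f(h-s)}|\le\sqrt{f(s)}$. By Eq.~(\ref{wald}) the same inequality holds for $m$. Hence, for $0<s<h$,
\[
\big|\sqrt{f(h)}-\sqrt{m(h)}\big|\le|f(h-s)-m(h-s)|^{1/2}+|f(s)-m(s)|^{1/2}+2\sqrt{m(s)} .
\]
We average over $0<s<\delta\Delta$, with $\delta\le1/2$, and use Eq.~(\ref{scales}). With a constant independent of $\delta$, this gives
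\begin{equation}\label{octave}
\sup_{\Delta/2\le h\le\Delta}\left|\sqrt{\frac{f(h)}{m(h)}}-1\right|\lesssim\sqrt{\frac{J}{\delta\,m(\Delta)}}+\delta^{\min(\beta,1)/2}.
\end{equation}

Call an integer $M\ge3$ \emph{regular} if, for all $h$ in the octave,
\[
\sum_{b=2}^{M-1}W_b(h)\ge(1-\epsilon)\,n_M\,m(h),\qquad\sum_{b=1}^{M}W_b(h)\le(1+\epsilon)\,n_{M-1}\,m(h).
\]
We count $M=1,2$ as irregular. If $M(L)$ is regular, Eq.~(\ref{sandwich}) gives $|\rho(h,L)-1|\le\epsilon$ on the octave. In Eq.~(\ref{octave}) we choose $\delta$ small in terms of $\epsilon$, and we apply Markov's inequality to $J$, $n_M$ and $n_{M-1}$. Since $v_M/M$ decays as a power of $M$ and $q$ is arbitrary, we find $\Pr(M\text{ irregular})\lesssim M^{-4}$. The largest irregular integer $B$ thus satisfies
\begin{equation}\label{B}
\Pr(B\ge b)\lesssim b^{-3}.
\end{equation}

The whole octave obeys $|\rho-1|\le\epsilon$ at every length $L\ge L_\epsilon(\Delta)$, where
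\[
L_\epsilon(\Delta)=\sum_{b\le B}(D_b+R_b)
\]
is the starting time of burst $B+1$. The key point is that $B$ is independent of the rests. With Eq.~(\ref{trunc}) this gives
\[
\Pr\Big(\sum_{b\le B}R_b>\frac L2\Big)\le\av B\av{\min(1,2R_1/L)}\lesssim kL^{-\alpha}.
\]
For the durations, Eqs.~(\ref{U}) and (\ref{B}) give
\[
\Big\langle\sum_{b\le B}D_b\Big\rangle\le\sum_b\|D_b\|_2\Pr(B\ge b)^{1/2}\lesssim\Delta .
\]
Therefore, for all $L>0$,
\begin{equation}\label{settle}
\Pr\big(L_\epsilon(\Delta)>L\big)\lesssim(\Delta/L)^\alpha .
\end{equation}
We cover $[1,\Delta]$ by the octaves $[2^{j-1},2^j]$ with $1\le j\le1+\log_2\Delta$. Summing Eq.~(\ref{settle}) over them proves Eq.~(\ref{upper}).

We turn to the integral of Eq.~(\ref{test}). The law of $\tau$ and the measure $L^{-1-\alpha}dL$ on $[1,\infty)$ give comparable mass to each half-line, and $\Delta_*$ is monotone. Hence
\begin{equation}\label{equiv}
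\mathcal I\asymp\av{\Delta_*(\tau)^\alpha}.
\end{equation}
A condition of this type also governs the almost sure growth of sums with infinite mean \cite{feller46}.

Suppose that $\mathcal I<\infty$. The $j$th octave enters Eq.~(\ref{conv}) only at lengths $L\ge\ell_j$, where $\ell_j=\inf\{L:\Delta_*(L)\ge2^{j-1}\}$. By Eq.~(\ref{settle}),
\[
\sum_j\Pr\big(L_\epsilon(2^j)>\ell_j\big)\lesssim\sum_j2^{j\alpha}\Pr(\tau>\ell_j)
\le\sum_j2^{j\alpha}\Pr\big(\Delta_*(\tau)\ge2^{j-1}\big)\lesssim\av{\Delta_*(\tau)^\alpha}<\infty .
\]
By the Borel-Cantelli lemma, all but finitely many octaves obey $|\rho-1|\le\epsilon$ from the moment they enter. Each of the others does so after a finite time. Letting $\epsilon\to0$ along a sequence proves Eq.~(\ref{conv}).

\subsection{Lags beyond the threshold}

To prove Eq.~(\ref{lower}) we consider a small first burst followed by a rest $R_1>L$. The latter event has probability $\Psi(L)/\Psi(\Delta)\asymp(\Delta/L)^\alpha$ and is independent of the burst. If it occurs and $D_1\le\Delta/2$, then $N(L)=G_1$ and $Q(\Delta,L)\le\int_0^{D_1}Z_1(t)^2dt$, with $h=\Delta$.

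Let $\delta\le1/2$ and $n\le\lceil\delta k\rceil$, so that $n\le k$. By Eqs.~(\ref{short}) and (\ref{scales}),
\[
\av{D_1\,|\,G_1=n}\lesssim\delta\Delta,\qquad
\Big\langle\int_0^{D_1}Z_1^2\,dt\,\Big|\,G_1=n\Big\rangle\lesssim(n-1)\frac\Delta k\,n^{2H}\lesssim\delta^{2H}n\,m(\Delta),
\]
with constants independent of $\delta$. For $\delta$ small enough, Markov's inequality shows that the two conditions $D_1\le\Delta/2$ and $\int_0^{D_1}Z_1^2dt\le\epsilon\,n\,m(\Delta)$ hold together with conditional probability at least $1/2$. Since $\Pr(G_1\le\lceil\delta k\rceil)\ge\delta/e$, Eq.~(\ref{lower}) follows.

Now suppose that $\mathcal I=\infty$. Define $Q_n=\sum_{j<n}\tau_j(X_n-X_j)^2$, so that $\av{Q_n}_\tau\lesssim t_n n^{2H}$. Given $\delta>0$, we can choose $\Lambda$ so that the events
\[
E_n=\{t_n\le\Lambda n^{1/\alpha},\ Q_n\le\Lambda n^{1/\alpha+2H}\}
\]
all have probability at least $1-\delta$. Take $a\ge\Lambda^\alpha$ and let $A_n=\{\Delta_*(\tau_n)^\alpha>an\}$. By Eq.~(\ref{equiv}), the probabilities $p_n=\Pr(A_n)$ have a divergent sum.

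The series $\sum_np_n\one_{E_n}$ diverges with probability at least $1-\delta$, by a standard argument. If $\mathcal F$ is the event that the series is at most $y$, then $y\ge\sum_np_n[\Pr(\mathcal F)-\delta]$. This forces $\Pr(\mathcal F)\le\delta$ for every $y$.

The event $E_n$ depends on the jumps and on $\tau_1,\dots,\tau_{n-1}$, while $A_n$ depends only on $\tau_n$. L\'evy's conditional Borel-Cantelli lemma \cite{gut} says that adapted events occur infinitely often, almost surely, when their conditional probabilities given the past have a divergent sum. So $E_n\cap A_n$ occurs infinitely often with probability at least $1-\delta$.

When it occurs, with $n\ge2$, we take $L_n=\max(t_n,\tau_n)$. Then $N(L_n)=n$ and $\Delta_*(L_n)\ge(an)^{1/\alpha}\ge t_n$. Every window of this length ends at the position $X_n$, and so $Q(\Delta_*(L_n),L_n)\le Q_n$. Hence
\[
\rho(\Delta_*(L_n),L_n)\lesssim\frac{\Lambda n^{1/\alpha+2H}}{n\,(an)^{\beta/\alpha}}=\Lambda a^{-\beta/\alpha}.
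\]
Letting $a\to\infty$ and then $\delta\to0$ proves Eq.~(\ref{div}) and completes Result 2.

\subsection{Remarks on the evidence for localization}

The exponent $\gamma$ of Ref.~\cite{source} arises from replacing the number $n$ of events in a window by its mean before raising it to the power $2H$. In late windows this mean is much smaller than $1$, and for $H>1/2$ the power makes it smaller still. The actual number is an integer, however, so that $n^{2H}\ge n$ on every trajectory. The replacement discards the rare windows that carry the whole time average.

A finite record can nevertheless look localized. If no event occurs between $uL-\Delta$ and $L$, then $Q$ is constant for lengths $L'$ between $uL$ and $L$, and $\overline{\delta^2}$ is exactly proportional to $1/(L'-\Delta)$. By Eq.~(\ref{arcsine}), the limiting probability of this event is at least $u^\alpha\sin(\pi\alpha)/(\pi\alpha)$, for any $H$. For $\alpha=0.35$ it exceeds $0.36$ over one decade and $0.16$ over two. This is a likely explanation of the slope $1.0057$ fitted to one trajectory in Fig.~2 of Ref.~\cite{source}, although we have not examined those data.

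\section{Fluctuations of the time averages}\label{fluct}

In this section $h=\Delta$. We first consider a fixed number $M$ of bursts and write
\begin{equation}\label{split}
\sum_{b\le M}(W_b-G_bm)=F_M+\Pi_M,\qquad
F_M=\sum_{b\le M}(W_b-\av{W_b}_\tau),\quad
\Pi_M=\sum_{b\le M}(\av{W_b}_\tau-G_bm).
\end{equation}
By Eqs.~(\ref{wald}) and (\ref{condmean}), the terms of $\Pi_M$ are independent, centered, and have $q$-norms $\lesssim w$. Thus $\Pi_M$ is negligible on the scale $wv_M$ when $H\ge3/4$. All the limits $M\to\infty$ below are uniform in $\Delta\ge1$.

\subsection{Gaussian fluctuations}

Let $H\le3/4$. At given waiting times, $F_M$ is distributed as $\sum_j\lambda_j(\eta_j^2-1)$, with independent standard Gaussian variables $\eta_j$. The $\lambda_j$ are the eigenvalues of the covariance operator of $(Z_1,\dots,Z_M)$ on $M$ copies of $L^2(\mathbb R)$. The block $(a,b)$ of this operator has Hilbert-Schmidt norm $(C_{ab}/2)^{1/2}$.

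We expand the trace of its fourth power in blocks and bound each term by the product of the four norms. Let $\Theta$ be the $M\times M$ matrix with entries $(1+|a-b|)^{2H-2}$. H\"older's inequality and Eq.~(\ref{Cnorm}) give
\[
\Big\langle\sum_j\lambda_j^4\Big\rangle\lesssim w^4\tr\Theta^4\le w^4\|\Theta\|_{\rm op}^2\tr\Theta^2
\lesssim w^4\Big(\sum_{l\le M}l^{2H-2}\Big)^2v_M^2=o(w^4v_M^4).
\]
So $\max_j\lambda_j=o_P(wv_M)$. Also $\Var_\tau F_M=2\sum_j\lambda_j^2$ has mean $\lesssim w^2v_M^2$. Expanding $\prod_je^{-iu\lambda_j}(1-2iu\lambda_j)^{-1/2}$, we obtain, for $|u|\lesssim1/(wv_M)$,
\begin{equation}\label{char}
\av{e^{iuF_M}}_\tau=\exp\Big(-\frac{u^2}2\Var_\tau F_M\Big)+o_P(1),\qquad\Var_\tau F_M=\sum_{a,b\le M}C_{ab}.
\end{equation}

Now let $H<3/4$. For fixed $l$, the variable $C_{a,a+l}$ depends only on the bursts $a,\dots,a+l$, and its second moment is $\lesssim w^4$. Its sum over $a$ therefore has variance $\lesssim(l+1)Mw^4$. By Eq.~(\ref{Cnorm}), the terms with $l>l_0$ contribute a mean $\lesssim Mw^2l_0^{4H-3}$. Letting $M\to\infty$ and then $l_0\to\infty$, we get
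\[
\Var_\tau F_M=M\Big[\av{C_{11}}+2\sum_{l\ge1}\av{C_{1,1+l}}\Big]+o_P(Mw^2).
\]
The leading term is deterministic. We multiply Eq.~(\ref{char}) by $e^{iu\Pi_M}$, which depends only on the waiting times, and average. The second order expansion of the characteristic function of $\Pi_M$ is uniform, because its terms have third moments $\lesssim w^3$. Thus
\begin{equation}\label{g1}
\frac{F_M+\Pi_M}{\sigma\sqrt{kM}}\Rightarrow\mathcal N,
\end{equation}
where
\begin{equation}\label{sigma}
k\,\sigma^2(\Delta)=\av{C_{11}}+2\sum_{l\ge1}\av{C_{1,1+l}}+\Var\big(\av{W_1}_\tau-G_1m\big),
\end{equation}
provided that $k\sigma^2\asymp w^2$.

The upper bound on $k\sigma^2$ follows from Eq.~(\ref{Cnorm}). For the lower bound, note that every term of Eq.~(\ref{sigma}) is non-negative. If $D_1\le\Delta/2$, the windows covering the entire first burst have measure at least $\Delta/2$, and so $C_{11}\ge\Delta^2V(G_1)^2/2$. For a small fixed $\delta$, Eq.~(\ref{short}) then gives
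\[
\av{C_{11}}\gtrsim\frac{\Delta^2}{k}\sum_{n\le\lceil\delta k\rceil}n^{4H}\gtrsim w^2 .
\]
Hence $\sigma^2\asymp w^2/k\asymp\Delta^{2\beta+\alpha}$.

\subsection{Memory between distant bursts}

For $H\ge3/4$ the variance is dominated by distant pairs of bursts. We attach to burst $b$ the quadratic form $\sum_{i,j\in I_b}A_{ij}\xi_i\xi_j$, with one of the two choices
\[
\text{(i)}\ \ A_{ij}=(\Delta-|t_i-t_j|)_+,\qquad
\text{(ii)}\ \ A_{ij}=(\Delta-|t_i-t_j|)_+-g\,\delta_{ij}.
\]
Choice (i) gives $W_b$. Choice (ii) is used only for $H>3/4$.

The sums $s_b=\sum_{i,j\in I_b}A_{ij}$ are independent and identically distributed. By Eq.~(\ref{wald}), their mean is $kg$ in case (i) and $0$ in case (ii). In both cases $\sum_{i,j\in I_b}|A_{ij}|\lesssim\Delta k^2U_b^2$. At given waiting times the covariance of two of these forms is
\[
C'_{ab}=2\sum_{i,i'\in I_a}\sum_{j,j'\in I_b}A_{ii'}A_{jj'}\,r(|j-i|)\,r(|j'-i'|).
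\]
We have $\|C'_{ab}\|_2\lesssim w^2$. This follows from Eq.~(\ref{Cnorm}) and, in case (ii), from the Cauchy-Schwarz inequality and the bound $\Var_\tau\big(g\sum_{i\in I_b}\xi_i^2\big)\lesssim g^2G_b^{4H-2}\lesssim w^2U_b^2$.

Let $l=|a-b|\to\infty$. By Eqs.~(\ref{U}) and (\ref{moment}), the inequality $|d_{ab}-lk|+G_a+G_b\le kl^{2/3}$ fails with a probability smaller than any power of $1/l$. When it holds, $r(|j-i|)=\kappa(lk)^{2H-2}[1+o(1)]$ uniformly in $i\in I_a$ and $j\in I_b$. Since $(\Delta k^2)^2k^{4H-4}=w^2$, we conclude that
\begin{equation}\label{far}
\big\|C'_{ab}-2\kappa^2(lk)^{4H-4}s_as_b\big\|_1=o(w^2l^{4H-4}).
\end{equation}

For $H=3/4$ we use choice (i). The sum $\sum_{a\ne b}s_as_b/|a-b|$ has mean $2(kg)^2M\ln M\,[1+o(1)]$. By the independence of the $s_b$, its variance is $\lesssim(kg)^4M\ln^2M$. Equation (\ref{far}) then gives
\[
\Var_\tau F_M=4\kappa^2g^2kM\ln M\,[1+o_P(1)],
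\]
and Eq.~(\ref{char}) yields
\begin{equation}\label{g2}
\frac{F_M+\Pi_M}{2\kappa g\sqrt{kM\ln M}}\Rightarrow\mathcal N .
\end{equation}

For $H>3/4$ we use choice (ii). Now $\av{s_as_b}=0$ for $a\neq b$, so Eq.~(\ref{far}) gives
\begin{equation}\label{g3}
\Big\langle\Big(F_M-g\sum_{i\le n_M}[\xi_i^2-r(0)]\Big)^2\Big\rangle=\sum_{a,b\le M}\av{C'_{ab}}=o(w^2M^{4H-2}).
\end{equation}
Here $wM^{2H-1}\asymp g(kM)^{2H-1}$. The number $n_M\ge M$ is independent of the jumps, and $n_M/(kM)\to1$ in probability. Hence Eq.~(\ref{taqqu}) gives
\begin{equation}\label{g4}
\frac{F_M+\Pi_M}{\kappa g\,(kM)^{2H-1}}\Rightarrow\mathcal R .
\end{equation}

\subsection{From bursts to clock time}

The number $M(L)$ is not independent of the bursts. We replace it with
\[
M'=\min\{M:R_1+\dots+R_M>L\}\ge M(L),
\]
which depends on the rests alone. Let $L\to\infty$ and $\Delta/L\to0$. By Eq.~(\ref{trunc}), $\Pr(M'\le j)\lesssim j(\Delta/L)^\alpha$, so $M'\to\infty$ in probability. On the other hand, $M'$ is at most the index of the first rest longer than $L$, so $\av{M'}\le\Psi(\Delta)/\Psi(L)$. By independence,
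\[
\Big\langle\sum_{b\le M'}D_b\Big\rangle\lesssim\Delta\,(L/\Delta)^\alpha=o(L).
\]

By the Dynkin-Lamperti theorem, with probability tending to $1$, both $L-t_{N(L)}$ and $t_{N(L)+1}-L$ exceed $\Delta+\sum_{b\le M'}D_b$. Then $L$ lies inside a rest, at a distance larger than $\Delta$ from the last event. Moreover,
\[
\sum_{b\le M(L)}R_b=t_{N(L)+1}-\sum_{b\le M(L)}D_b>L,
\]
so that $M(L)=M'$. The only windows missing from $Q$ are those with $t<0$. Therefore, on this event,
\begin{equation}\label{transfer}
N=n_{M'},\qquad\big|Q-Nm-F_{M'}-\Pi_{M'}\big|\le W_1 .
\end{equation}
The error $W_1$ has mean $km\asymp w$ and is negligible on the scale $wv_{M'}$.

We now condition on $M'$, which is independent of all the variables in Eq.~(\ref{split}). The limits (\ref{g1}), (\ref{g2}), (\ref{g3}) and (\ref{g4}) are uniform in $\Delta$, so they remain valid with $M=M'$. The limiting laws do not depend on the conditioning, so the normalized sums are asymptotically independent of $M'$. Finally, $N/(kM')\to1$ in probability. This gives $KkM'/L^\alpha\Rightarrow Y$, and hence $\ln M'/\ln(L/\Delta)\to\alpha$ in probability. Replacing $kM'$ with $N$ yields Eqs.~(\ref{f1})--(\ref{reduction}) and the independence from $Y$. This completes Result 3.

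\section{Concluding Remarks}\label{conclusion}

The line $2H(1-\alpha)=1$ plays no role in the time-averaged second moment. The NPR events alone fix its decay with $L$ and the range of lags over which one trajectory can be trusted. Within that range the decay with $L$ measures $\alpha$, and the growth with $\Delta$ measures $\beta$. Both $\alpha$ and $H$ can therefore be recovered from almost every trajectory.

Memory does produce a transition, at $H=3/4$, or $\nu=1/2$. Its form recalls the suggestion of Ref.~\cite{source} that strong memory makes single trajectories resemble ballistic ones. Adding a constant drift $v$ to each jump replaces $r$ with $r+v^2$, and thus $m(\Delta)$ with $m(\Delta)+v^2g(\Delta)$. The sum in Eq.~(\ref{reduction}) does not depend on the lag. For $H>3/4$, therefore, the leading error has the lag dependence of a drift, with a random coefficient that can have either sign.

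Result 3 also corrects an estimate in Ref.~\cite{thiel1}, where the correlation part of the variance, $\av{\Var_\tau Q}$, is said to be $O(L^\alpha)$ for every $H$. The event on which Eq.~(\ref{transfer}) holds depends only on the waiting times. For $H>3/4$ it follows that $Q-\av Q_\tau$ obeys Eq.~(\ref{f3}) as well. At fixed lag, Fatou's lemma then gives $\av{\Var_\tau Q}\gtrsim L^{\alpha(4H-2)}$. The limiting variance found in Ref.~\cite{thiel1} is unaffected, but this contribution to it decays no faster than $L^{-\alpha(4-4H)}$. This agrees qualitatively with the slow convergence seen in the simulations of that paper at $H=0.9$.

Results 2 and 3 use the Gaussian nature of the jumps, and we leave their extension to other kinds of memory open. None of our results concerns the second mechanism of Ref.~\cite{source}, based on scaled Brownian motion. There the jumps are not stationary, because their size decreases with clock time.

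\end{document}
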